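# The classification of all reductive real spherical pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knop, Krötz, Pecher and Schlichtkrull classified reductive real spherical pairs under the hypothesis of strict indecomposability. We remove this hypothesis, as well as algebraicity of the subalgebra. Every spherical pair is built from explicit blocks, subject to a linear condition on centres, a short list of rules for compact ideals of rank at least two, and the condition that a graph of $\mathfrak{su}(2)$-ideals is a forest. We obtain infinite families missing from the earlier tables and classify all finite-multiplicity reductive pairs.

## 1. Introduction

For a real reductive Lie algebra $\mathfrak l$ write $\mathfrak l'=[\mathfrak l,\mathfrak l]$ and $\mathfrak l=\mathfrak l_{\rm n}\oplus\mathfrak l_{\rm el}$, where $\mathfrak l_{\rm n}$ is the sum of the non-compact simple ideals. Let $X(\mathfrak l)$ be the manifold of minimal parabolic subalgebras.

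In a *pair* $(\mathfrak g,\mathfrak h)$, the subalgebra $\mathfrak h$ is reductive in $\mathfrak g$. The pair is *spherical* if $\mathfrak g=\mathfrak h+\mathfrak p$ for some $\mathfrak p\in X(\mathfrak g)$, that is, if $\mathfrak h$ has an open orbit on $X(\mathfrak g)$. Since $\mathfrak g_{\rm el}$ acts trivially, we always assume $\mathfrak g=\mathfrak g_{\rm n}$.

**Previous results.** The complex case is due to Krämer [Kr], Brion [Br] and Mikityuk [Mi]. Knop and Röhrle [KR] recently extended it to positive characteristic.

Over $\mathbb R$, Knop, Krötz, Pecher and Schlichtkrull treated simple $\mathfrak g$ in [I]. In [II] they treated algebraic pairs that are *strictly indecomposable*, meaning that $(\mathfrak g,\mathfrak h_{\rm n})$ is indecomposable. They call a classification of all indecomposable pairs desirable, and give a criterion and partial results in [II, §6].

Kobayashi and Matsuki classified finite-multiplicity symmetric pairs and asked for the general list [KM, Remark 1.4]. The lists in [II] and [Fr] again assume strict indecomposability.

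**What is new.** Theorem A classifies all spherical pairs, with no indecomposability or algebraicity assumption. Corollary B answers the question of Kobayashi and Matsuki. Theorem A also corrects the strictly indecomposable list (§7), so we do not assume that list.

The method of combining generic stabilisers with Onishchik's factorisations is that of [I, II]. The exceptional gluings in (K2) below appear in [II, Proposition 6.3]. Trees of $\mathrm{Sp}(1)$-factors also occur in Yakimova's work on Gelfand pairs [Y].

**Notation.** Throughout, $\mathbb K\in\{\mathbb R,\mathbb C\}$ and $\mathbb D\in\{\mathbb R,\mathbb C,\mathbb H\}$. The algebra $\mathfrak{sp}(n,\mathbb K)$ has rank $n$. The algebras $\mathfrak{sl}_n,\mathfrak{so}_n,\mathfrak{sp}_{2n}$ are complex. Complex algebras count as quasi-split real algebras.

## 2. The theorem

### Tails

Let $\mathfrak h\subset\mathfrak g_1\oplus\mathfrak{sp}(1,\mathbb K)$ and $n\ge1$. *Attaching a tail* produces the pair
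$$(\mathfrak g_1\oplus\mathfrak{sp}(n+1,\mathbb K),\ \mathfrak h\oplus\mathfrak{sp}(n,\mathbb K)).$$
A pair arises in this way exactly when its subalgebra has an ideal that is a standard $\mathfrak{sp}(n,\mathbb K)$ inside a simple factor $\mathfrak{sp}(n+1,\mathbb K)$. Otherwise it is *tailless*. Every pair is obtained from a tailless pair by attaching tails.

### Blocks

A *simple block* is a pair with $\mathfrak g$ simple, of one of the following kinds.

- **(S0)** $\mathfrak h=\mathfrak g$.
- **(S1)** A symmetric pair with $\mathfrak h\ne\mathfrak g$.
- **(S2)** One of the complex pairs
$$(\mathfrak{sl}_{2n+1},\mathfrak{sp}_{2n}+\mathbb C)_{n\ge2},\quad(\mathfrak{so}_{2n+1},\mathfrak{gl}_n)_{n\ge3},\quad(\mathfrak{so}_7,G_2),\quad(\mathfrak{so}_8,G_2),$$
$$(\mathfrak{so}_9,\mathfrak{spin}_7),\quad(\mathfrak{so}_{10},\mathfrak{spin}_7+\mathbb C),\quad(G_2,\mathfrak{sl}_3),$$
or a real form of one of them with $\mathfrak h'$ non-compact.
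- **(S3)** $(\mathfrak{so}(3,6),G_{2(2)}+\mathfrak{so}(2))$ or $(\mathfrak{so}(4,7),\mathfrak{spin}(3,4)+\mathfrak{so}(3))$.

In (S2), $\mathfrak g$ is quasi-split except possibly for the following pairs, where $p,q\ge1$ [II, Appendix A]:
$$(\mathfrak{su}(2p,2q+1),\mathfrak{sp}(p,q)+\mathfrak u(1)),\qquad(\mathfrak{so}(2p,2q+1),\mathfrak u(p,q)),\tag{1}$$
and the two pairs with $\mathfrak g=\mathfrak{so}^*(10)$.

We call the centre of $\mathfrak h$ *essential* in these cases:

- in (S1), when the restricted root system of the symmetric pair is reduced;
- in (S2), when $\mathfrak g$ is quasi-split and the pair is not in the first family;
- in (S3), always.

A *composite block* is a pair $(\mathfrak g_0\oplus\mathfrak f,\mathfrak h_0)$ from Table 1. Here $\mathfrak f$ is an ideal of $\mathfrak h_0$, and $\mathfrak h_0$ maps to the second summand by projection. In rows 1–13, $\mathfrak f=(\mathfrak h_0)_{\rm n}$. Repetitions in low rank are allowed.

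**Table 1.**

| | $\mathfrak g_0$ | $\mathfrak h_0$ | $\mathfrak f$ | range | centre essential |
|---|---|---|---|---|---|
|1|simple|$\mathfrak g_0$|||–|
|2|$\mathfrak{so}(1,n)^2$|diagonal||$n\ge2$|–|
|3|$\mathfrak{so}(n+1,\mathbb C)$; $\mathfrak{so}(p,q+1)$|$\mathfrak{so}(n,\mathbb C)$; $\mathfrak{so}(p,q)$||$n,p+q\ge3$; $p,q\ge1$|–|
|4|$\mathfrak{sl}(n+1,\mathbb D)$|$\mathfrak s(\mathfrak{gl}(n,\mathbb D)+\mathfrak{gl}(1,\mathbb D))$||$n\ge2$|yes|
|5|$\mathfrak{su}(p,q+1)$|$\mathfrak u(p,q)$||$p,q\ge1$|iff $p\in\{q,q+1\}$|
|6|$\mathfrak{sp}(p,q+1)$|$\mathfrak{sp}(p,q)+\mathfrak{sp}(1)$||$p,q\ge1$|–|
|7|$\mathfrak{so}^*(2n+2)$|$\mathfrak{so}^*(2n)+\mathfrak{so}(2)$||$n\ge3$|no|
|8|$\mathfrak{so}(1,q+n)$|$\mathfrak{so}(1,q)+\mathfrak{so}(n)$||$q,n\ge2$|yes ($n=2$)|
|9|$\mathfrak{su}(1,q+n)$|$\mathfrak s(\mathfrak u(1,q)+\mathfrak u(n))$||$q\ge1,n\ge2$|no|
|10|$\mathfrak{sp}(1,q+n)$|$\mathfrak{sp}(1,q)+\mathfrak{sp}(n)$||$q\ge1,n\ge2$|–|
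|11|$\mathfrak{so}(2,2n)$|$\mathfrak u(1,n)$||$n\ge3$|no|
|12|$F_{4(-20)}$|$\mathfrak{so}(1,8)$|||–|
|13|$E_{6(-26)}$|$\mathfrak{so}(1,9)+\mathbb R$|||yes|
|14|$\mathfrak{sl}(n+2,\mathbb D)$|$\mathfrak s(\mathfrak{gl}(2,\mathbb D)+\mathfrak{gl}(n,\mathbb D))$|$\mathfrak{sl}(2,\mathbb D)$|$n\ge2$|iff $n=2$|
|15|$\mathfrak{su}(p+1,q+1)$|$\mathfrak s(\mathfrak u(1,1)+\mathfrak u(p,q))$|$\mathfrak{su}(1,1)$|$p,q\ge1$|iff $p=q=1$|
|16|$\mathfrak{sp}(p+1,q+1)$|$\mathfrak{sp}(1,1)+\mathfrak{sp}(p,q)$|$\mathfrak{sp}(1,1)$|$p,q\ge1$|–|
|17|$\mathfrak{sp}(a+n,\mathbb K)$|$\mathfrak{sp}(a,\mathbb K)+\mathfrak{sp}(n,\mathbb K)$|$\mathfrak{sp}(a,\mathbb K)$|$a=1,2$; $n\ge1$|–|
|18|$\mathfrak{so}(2,n+2)$|$\mathfrak{so}(2,2)+\mathfrak{so}(n)$|$\mathfrak{sl}(2,\mathbb R)$|$n\ge3$|–|
|19|$\mathfrak{so}^*(2n+4)$|$\mathfrak{so}^*(4)+\mathfrak{so}^*(2n)$|$\mathfrak{sl}(2,\mathbb R)$|$n\ge2$|–|
|20|$E_{6(-14)}$|$\mathfrak{sl}(2,\mathbb R)+\mathfrak{su}(1,5)$|$\mathfrak{sl}(2,\mathbb R)$||–|
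|21|$E_{7(-25)}$|$\mathfrak{sl}(2,\mathbb R)+\mathfrak{so}(2,10)$|$\mathfrak{sl}(2,\mathbb R)$||–|

### Types of compact ideals

Put
$$\mathcal O=\{(2m,1):m\ge3\}\cup\{(7,1),(7,2),(8,2),(8,3)\}.$$
We assign types to compact simple ideals of blocks. For a composite block the type is read from $(\mathfrak g_0,\mathfrak h_0)$. Below, $q\ge0$.

- **Type $O(n,p)$**, for $(n,p)\in\mathcal O$: the ideal $\mathfrak{so}(n)$ in $(\mathfrak{so}(p,q+n),\mathfrak{so}(p,q)+\mathfrak{so}(n))$.
- **Type $U(n)$**, for even $n\ge4$: the ideal $\mathfrak{su}(n)$ in $(\mathfrak{su}(1,q+n),\mathfrak s(\mathfrak u(1,q)+\mathfrak u(n)))$.
- **Linked:** the two ideals of $\mathfrak{so}(4)$ in $(\mathfrak{so}(1,q+4),\mathfrak{so}(1,q)+\mathfrak{so}(4))$.
- **Free:** the ideal $\mathfrak{sp}(1)$ in any of the pairs
  - $(\mathfrak{sp}(p,q+1),\mathfrak{sp}(p,q)+\mathfrak{sp}(1))$ with $p\ge1$ and $p+q\ge2$,
  - $(\mathfrak{sl}(n+1,\mathbb H),\mathfrak{sl}(n,\mathbb H)+\mathbb R+\mathfrak{sp}(1))$ with $n\ge2$,
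  - $(E_{6(-26)},\mathfrak{sl}(3,\mathbb H)+\mathfrak{sp}(1))$ and $(F_{4(-20)},\mathfrak{sp}(1,2)+\mathfrak{sp}(1))$.
- **Pinned:** every other compact simple ideal of rank one.

### Gluing conditions

An *envelope* of $(\mathfrak g,\mathfrak h)$ is a subalgebra $\hat{\mathfrak h}$ such that $\hat{\mathfrak h}_{\rm n}\subset\mathfrak h\subset\hat{\mathfrak h}$ and $(\mathfrak g,\hat{\mathfrak h})$ is isomorphic to a direct sum of blocks. We say that an ideal of $\mathfrak h$ *meets* an ideal of $\hat{\mathfrak h}$ or $\mathfrak g$ if its projection to that ideal is non-zero. Consider four conditions.

**(Z)** $\mathfrak h$ projects onto the direct sum of the essential centres of the blocks.

**(K1)** Each compact simple ideal $\mathfrak k$ of $\hat{\mathfrak h}$ of rank $\ge2$ is met by exactly one simple ideal of $\mathfrak h$ of rank $\ge2$. The image is $\mathfrak k$ or one of the following standard subalgebras.

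| type of $\mathfrak k$ | $O(2m,1)$ | $O(4m,1)$ | $O(16,1)$ | $O(7,p)$ | $O(8,p)$ | $U(2m)$ |
|---|---|---|---|---|---|---|
| image | $\mathfrak{su}(m)$ | $\mathfrak{sp}(m)$ | $\mathfrak{spin}(9)$ | $G_2$ | $\mathfrak{spin}(7)$ | $\mathfrak{sp}(m)$ |

**(K2)** Each compact simple ideal $\mathfrak u$ of $\mathfrak h$ of rank $\ge2$ meets at most two simple ideals of $\hat{\mathfrak h}$. If it meets two, one of the following holds:

- $\mathfrak u=\mathfrak{su}(4)$, one ideal has type $O(6,1)$, and the other has type $O(8,1)$ or $U(4)$;
- $\mathfrak u=\mathfrak{so}(7)$, and the types are $O(8,1)$ and $O(7,p)$;
- $\mathfrak u=\mathfrak{so}(8)$, the types are $O(8,1)$ and $O(8,p)$, and the two resulting representations of $\mathfrak u$ on $\mathbb R^8$ are inequivalent.

**(F)** The following multigraph is a forest, so in particular it has no loops or multiple edges.

- Its vertices are the $\mathfrak{su}(2)$-ideals of $\mathfrak h$ and one further vertex $*$.
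- For an $\mathfrak{su}(2)$-ideal $\mathfrak k$ of $\hat{\mathfrak h}$, let $v(\mathfrak k)$ be the unique simple ideal of $\mathfrak h$ meeting it, or $*$ if there is none.
- Each linked pair $\mathfrak k,\tilde{\mathfrak k}$ gives an edge from $v(\mathfrak k)$ to $v(\tilde{\mathfrak k})$. Each pinned $\mathfrak k$ gives an edge from $v(\mathfrak k)$ to $*$.

> **Theorem A.**
> 1. Attaching a tail does not change whether a pair is spherical.
> 2. Every tailless spherical pair has an envelope.
> 3. A pair with a given envelope is spherical if and only if (Z), (K1), (K2) and (F) hold.

For example, every tree with $k\geq 1$ edges gives an indecomposable spherical pair $(\mathfrak{so}(1,4)^k,\mathfrak{su}(2)^{k+1})$.

## 3. Tools

### 3.1 Quoted classifications

We use Berger's list of symmetric pairs [Be], with their split ranks and associated pairs [OS]. We also use the following results.

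**(C1)** [Kr] A complex spherical reductive subalgebra of a complex simple algebra is either $\mathfrak{sp}_{2n}+\mathbb C\subset\mathfrak{sp}_{2n+2}$, or lies in a complex block of kind (S0)–(S2) with the same derived algebra.

**(C2)** [Br, Mi] A strictly indecomposable complex spherical pair whose ambient algebra is the sum of two isomorphic simple algebras is either diagonal or $(\mathfrak{sp}_{2n+2}^2,\mathfrak{sp}_{2n}+\mathfrak{sp}_2+\mathfrak{sp}_{2n})$.

**(C3)** [I, Lemma 1.4] If $\mathfrak g$ is absolutely simple, a spherical maximal reductive subalgebra is symmetric or a real form of $G_2\subset\mathfrak{so}_7$ or $\mathfrak{sl}_3\subset G_2$.

**(C4)** [I, Theorem 1.1, converse part] All simple blocks are spherical. So are

- $(\mathfrak g,\mathfrak h')$ for the blocks (S2) with inessential centre;
- $(E_{6(-26)},\mathfrak{sl}(3,\mathbb H))$ and $(F_{4(-20)},\mathfrak{sp}(1,2))$.

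**(C5)** [KM, Theorem 1.3] Let $(\mathfrak g_0,\mathfrak h_0)$ be an indecomposable symmetric pair with $(\mathfrak h_0)_{\rm n}\ne0$. Then $(\mathfrak g_0\oplus(\mathfrak h_0)_{\rm n},\mathfrak h_0)$ is spherical exactly for rows 1–13.

### 3.2 Generic stabilisers

Let $(\mathfrak g,\mathfrak h)$ be spherical and algebraic. Fix $\mathfrak p$ in an open orbit and put $\mathfrak r=\mathfrak h\cap\mathfrak p$. Then $\dim\mathfrak r=\dim\mathfrak h-\dim X(\mathfrak g)$.

For any subalgebra, the union of its open orbits is Zariski open, hence empty or dense. So for $\mathfrak h^*\subset\mathfrak h$,
$$\mathfrak h^*\text{ is spherical in }\mathfrak g\iff\mathfrak h=\mathfrak h^*+\operatorname{Ad}(x)\mathfrak r\text{ for some }x\in H.\tag{2}$$
We usually absorb $x$ into the choice of $\mathfrak p$.

We use the local structure theorem ([KKS]; see [II, §2]). The stabiliser of $P_{\mathbb C}H_{\mathbb C}$ in $G$ is a parabolic $Q=LN$ with $Q\cap H=L\cap H\supset L_{\rm n}$. The algebra $\mathfrak s=\mathfrak l\cap\mathfrak h$ is reductive, and $\mathfrak r$ is a minimal parabolic subalgebra of $\mathfrak s$. In particular $\mathfrak s_{\rm el}\subset\mathfrak r$.

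For a complex pair write $\mathfrak m$ instead of $\mathfrak s$. For a real form of a complex spherical pair we have, up to conjugacy,
$$(\mathfrak s_{\rm n})_{\mathbb C}\subset\mathfrak m'.\tag{3}$$
Indeed, choose a Borel subgroup $B\subset P_{\mathbb C}$ with $BH_{\mathbb C}$ open. Then $BH_{\mathbb C}=N_{\mathbb C}(B\cap L_{{\rm el},\mathbb C})H_{\mathbb C}$, and this set is stable under $L_{{\rm n},\mathbb C}\subset H_{\mathbb C}$.

The non-zero algebras $\mathfrak m'$ for complex blocks (S1) and (S2) are classical. They appear in the complex rows of [II, Appendix A].

**Table 2** ($1\le a\le b$).

| pair | $\mathfrak m'$ |
|---|---|
|$(\mathfrak{sl}_{a+b},\mathfrak{sl}_a+\mathfrak{sl}_b+\mathbb C)$|$\mathfrak{sl}_{b-a}\subset\mathfrak{sl}_b$|
|$(\mathfrak{so}_{a+b},\mathfrak{so}_a+\mathfrak{so}_b)$|$\mathfrak{so}_{b-a}'\subset\mathfrak{so}_b$|
|$(\mathfrak{sp}_{2a+2b},\mathfrak{sp}_{2a}+\mathfrak{sp}_{2b})$|diagonal $\mathfrak{sl}_2^a$, plus $\mathfrak{sp}_{2b-2a}$|
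|$(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$; $(\mathfrak{so}_{2n},\mathfrak{gl}_n)$|$\mathfrak{sl}_2^n$; $\mathfrak{sl}_2^{\lfloor n/2\rfloor}$|
|$(E_6,\mathfrak{so}_{10}+\mathbb C)$; $(F_4,\mathfrak{so}_9)$|$\mathfrak{sl}_4$; $\mathfrak{spin}_7$|
|$(E_6,F_4)$, $(E_7,E_6+\mathbb C)$, $(E_8,E_7+\mathfrak{sl}_2)$|$\mathfrak{so}_8$|
|$(E_7,\mathfrak{so}_{12}+\mathfrak{sl}_2)$|$\mathfrak{sl}_2^3\subset\mathfrak{so}_{12}$|
|$(\mathfrak{so}_7,G_2)$, $(\mathfrak{so}_9,\mathfrak{spin}_7)$|$\mathfrak{sl}_3$|
|$(\mathfrak{so}_8,G_2)$, $(\mathfrak{so}_{10},\mathfrak{spin}_7+\mathbb C)$, $(G_2,\mathfrak{sl}_3)$|$\mathfrak{sl}_2$|

### 3.3 Factorisations

A *factorisation* is an equality $\mathfrak l=\mathfrak a+\mathfrak b$ of reductive algebraic Lie algebras. It is *proper* if $\mathfrak a,\mathfrak b\ne\mathfrak l$. In that case we call $\mathfrak a$ and $\mathfrak b$ *terms* of $\mathfrak l$. By Onishchik [O2], a factorisation gives $L=AB$ for the connected real or complex groups. The first assertion of the next lemma is also his.

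**Lemma 1.** If $\mathfrak l=\mathfrak a+\mathfrak b$ is a factorisation, then $\mathfrak l'=\mathfrak a'+\mathfrak b'$ and $\mathfrak l_{\rm n}=\mathfrak a_{\rm n}+\mathfrak b_{\rm n}$.

*Proof.* After projecting, assume $\mathfrak l$ is semisimple. The group $D=A_{\mathbb C}\times B_{\mathbb C}$ is transitive on the affine variety $L_{\mathbb C}$, so its stabiliser $I$ is reductive. For a connected normal subgroup $D_0$, the quotient $Y=D/D_0I$ of $L_{\mathbb C}$ is affine. It is a point exactly when $D_0$ is transitive.

For $D_0=[D,D]$, the variety $Y$ is a torus. Invertible regular functions on $L_{\mathbb C}$ are constant, so $Y$ is a point. This proves the first assertion.

For the second, we may now assume that $\mathfrak l=\mathfrak l_{\rm n}$ and that $\mathfrak a,\mathfrak b$ are semisimple. Take $D_0=A_{{\rm n},\mathbb C}\times B_{{\rm n},\mathbb C}$. The image of $L=AB$ in $Y$ is compact, so regular functions on $Y$ are bounded on $L$. They are polynomial, and therefore constant, on cosets of unipotent one-parameter subgroups. These subgroups generate $L$, which is Zariski dense in $L_{\mathbb C}$. Hence $Y$ is a point. ∎

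Onishchik [O1] classified the proper factorisations of complex, and of compact, simple Lie algebras (see [I, Proposition 2.5]). Up to automorphisms and order, those with semisimple terms are as follows.

**Table 3.**

| $\mathfrak l$ | $\mathfrak a$ | $\mathfrak b$ | $\mathfrak a\cap\mathfrak b$ |
|---|---|---|---|
|$\mathfrak{sl}_{2m}$, $m\ge2$|$\mathfrak{sl}_{2m-1}$|$\mathfrak{sp}_{2m}$|$\mathfrak{sp}_{2m-2}$|
|$\mathfrak{so}_{2m}$, $m\ge3$|$\mathfrak{so}_{2m-1}$|$\mathfrak{sl}_m$|$\mathfrak{sl}_{m-1}$|
|$\mathfrak{so}_{4m}$, $m\ge2$|$\mathfrak{so}_{4m-1}$|$\mathfrak{sp}_{2m}\,[+\mathfrak{sl}_2]$|$\mathfrak{sp}_{2m-2}\,[+\mathfrak{sl}_2]$|
|$\mathfrak{so}_{16}$|$\mathfrak{so}_{15}$|$\mathfrak{spin}_9$|$\mathfrak{spin}_7$|
|$\mathfrak{so}_7$|$\mathfrak{so}_6;\ \mathfrak{so}_5$|$G_2$|$\mathfrak{sl}_3;\ \mathfrak{sl}_2$|
|$\mathfrak{so}_8$|$\mathfrak{so}_7;\ \mathfrak{so}_6;\ \mathfrak{so}_5$|$\mathfrak{spin}_7$|$G_2;\ \mathfrak{sl}_3;\ \mathfrak{sl}_2$|

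We also need proper *real* factorisations of a complex simple $\mathfrak l$. A proper real subalgebra spanning $\mathfrak l$ over $\mathbb C$ is a real form. Two real forms intersect non-trivially, because every automorphism of $\mathfrak l$ has a non-zero fixed vector. So they do not span $\mathfrak l$. If $\mathfrak b$ is a real form with conjugation $\tau$, then $i\mathfrak b\subset\mathfrak a+\tau\mathfrak a$, whence $\mathfrak l=\mathbb C\mathfrak a+\tau(\mathbb C\mathfrak a)$.

It follows that a complex subalgebra which is a term over $\mathbb R$ is a term over $\mathbb C$. It also follows that $\mathfrak{sp}(n,\mathbb C)$ has no proper real factorisation.

Comparing Tables 2 and 3 gives the following fact.

**(∗)** In a complex block (S1) or (S2), $\mathfrak m'$ projects onto a simple ideal of $\mathfrak h$ only for the ideal $\mathfrak{sp}_2$ of $(\mathfrak{sp}_{2n+2},\mathfrak{sp}_{2n}+\mathfrak{sp}_2)$. Its projection is a term only for the ideals $\mathfrak{sl}_{2m}$ and $\mathfrak{so}_n$ of
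$$(\mathfrak{sl}_{2m+1},\mathfrak{gl}_{2m}),\ m\ge2,\qquad(\mathfrak{so}_{n+p},\mathfrak{so}_n+\mathfrak{so}_p),\ (n,p)\in\mathcal O.\tag{4}$$

### 3.4 Symmetric pairs

Let $\mathfrak g=\mathfrak h+\mathfrak q$ be a block (S1), with a compatible Cartan involution $\theta$. Let $\mathfrak a\subset\mathfrak q^{-\theta}$ be maximal abelian. The restricted root system is $\Sigma(\mathfrak g,\mathfrak a)$, and $\mathfrak s$ is the centraliser of $\mathfrak a$ in $\mathfrak h$ [II, Appendix B].

Suppose $\mathfrak h$ has at least two simple ideals, or is non-compact and has a compact simple ideal. By Berger's list the pair is then of one of two kinds.

**(G)** $\mathfrak g$ is the classical algebra of a space $V$, and $\mathfrak h$ is the stabiliser of a decomposition $V=V_1\oplus V_2$. All decompositions are orthogonal if $V$ carries a form. The usual normal form of $\mathfrak a$ gives
$$V_i=L_{i1}\oplus\dots\oplus L_{ir}\oplus V_i^0,\qquad L_{1j}\cong L_{2j}.$$
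The $L_{ij}$ are lines, except that for $\mathfrak{sp}(n,\mathbb K)$ they are planes. If $V_i$ has signature $(p_i,q_i)$, then $r=\min(p_1,q_2)+\min(q_1,p_2)$. If there is no signature, $r$ is as large as the dimensions allow. The algebra $\mathfrak s$ consists of the elements that preserve all summands and act in the same way on $L_{1j}$ and $L_{2j}$.

**(W)** $\mathfrak g$ is exceptional and $\mathfrak h=\mathfrak w+\mathfrak t$, where $\mathfrak t$ is a long-root $\mathfrak{sl}_2$ or a real form of one.

**Proof of Theorem A(1).** By (G), the algebra $\mathfrak r$ of $(\mathfrak{sp}(n+1,\mathbb K),\mathfrak{sp}(1,\mathbb K)+\mathfrak{sp}(n,\mathbb K))$ projects onto a Borel subalgebra of $\mathfrak{sp}(1,\mathbb K)$. Apply (2) to the spherical subalgebra $\mathfrak g_1\oplus\mathfrak{sp}(1,\mathbb K)\oplus\mathfrak{sp}(n,\mathbb K)$ and divide by $\mathfrak{sp}(n,\mathbb K)$. ∎

For absolutely simple $\mathfrak g$, extend $\mathfrak a$ to a $\theta$-stable Cartan subspace $\mathfrak j\subset\mathfrak q$, with root system $\Phi$. Put $\mathfrak h_\alpha=\mathfrak h_{\mathbb C}\cap(\mathfrak g_\alpha+\mathfrak g_{-\alpha})$. There are orthogonal decompositions
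$$\mathfrak h_{\mathbb C}=\mathfrak m\oplus\bigoplus_{\alpha>0}\mathfrak h_\alpha,\qquad\mathfrak s_{\mathbb C}=\mathfrak m\oplus\bigoplus_{\alpha>0,\ \alpha|_{\mathfrak a}=0}\mathfrak h_\alpha.\tag{5}$$

**Lemma 2.** In a block (S1), $\mathfrak s$ projects to zero in an essential centre, and onto an inessential centre.

*Proof.* Suppose the centre is non-zero. The complex pair is of Hermitian type, so $\Phi$ is $BC_r$ or $C_r$. In the first case $\mathfrak m$ projects onto the centre. In the second (tube type), the centre is spanned by a vector $\sum Z_i$, where $Z_i$ spans $\mathfrak h_{2e_i}$, so it is orthogonal to $\mathfrak m$. This settles complex $\mathfrak g$.

For a real form, $\theta$ permutes the $\pm e_i$. Hence the non-zero restrictions $e_i|_{\mathfrak a}$ form a basis of $\mathfrak a^*\neq0$, up to signs and repetitions. So $\Sigma(\mathfrak g,\mathfrak a)$ is non-reduced exactly when $\Phi=BC_r$ or some $e_i$ vanishes on $\mathfrak a$. By (5), this is exactly when $\mathfrak s$ is not orthogonal to the centre. ∎

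**Lemma 3.** In case (W), the projection of $\mathfrak s$ to $\mathfrak t$ is

- onto for $\mathfrak g=E_{6(-26)},F_{4(-20)}$, where $\mathfrak t$ is compact;
- one-dimensional for $\mathfrak g=E_{6(-14)},E_{7(-25)}$;
- zero otherwise.

*Proof.* The first case follows from (C4) and (2). For type $G_2$, dimensions give $\mathfrak r=0$.

In the other cases choose a long-root subalgebra $\mathfrak{so}_8$ containing the given $\mathfrak{sl}_2$. The involution restricts to it with fixed algebra $\mathfrak{so}_4+\mathfrak{so}_4$. Both symmetric pairs have rank four, so they share a Cartan subspace. The roots of $\mathfrak{so}_8$ are the long roots of $\Phi=F_4$.

Thus $\mathfrak m$ and the short $\mathfrak h_\alpha$ project to zero in $\mathfrak{sl}_2$. A long $\mathfrak h_\alpha$ is spanned by an element $(E_{ij}-E_{ji},\pm(E_{ij}-E_{ji}))$ of $\mathfrak{so}_4+\mathfrak{so}_4$. It projects onto a line in $\mathfrak{sl}_2$, and orthogonal long roots give the same line.

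In the third case, either $\mathfrak g$ is complex or $\dim\mathfrak a=4$ [OS]. The projection is therefore zero.

In the second case $\dim\mathfrak a=2$. The involution $-\theta$ lies in $\operatorname{Aut}\Phi=W(F_4)$, so it is a product of reflections in two orthogonal roots vanishing on $\mathfrak a$. The roots vanishing on $\mathfrak a$ therefore form a parabolic subsystem of type $B_2$ or $A_1\times\tilde A_1$. Its positive long roots are mutually orthogonal, and there is at least one. Now apply (5). ∎

## 4. Simple $\mathfrak g$

For a non-compact simple ideal $\mathfrak f$ of $\mathfrak h$, let $\mathfrak r_{\mathfrak f}$ and $\mathfrak s_{\mathfrak f}$ be the projections of $\mathfrak r$ and $\mathfrak s_{\rm n}$ to $\mathfrak f$. Call $\mathfrak f$ *full* if $\mathfrak s_{\mathfrak f}=\mathfrak f$. In that case $\mathfrak r_{\mathfrak f}$ is a minimal parabolic subalgebra. Call $\mathfrak f$ *large* if $\mathfrak s_{\mathfrak f}$ is a term of $\mathfrak f$.

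**Lemma 4.** In a simple block:

1. $\mathfrak f$ is full exactly when $\mathfrak f=\mathfrak g$, or $\mathfrak f=\mathfrak{sp}(1,\mathbb K)$ in $(\mathfrak{sp}(n+1,\mathbb K),\mathfrak{sp}(1,\mathbb K)+\mathfrak{sp}(n,\mathbb K))$.
2. If $\mathfrak f$ is large, the block is a pair (4) or a real form of one. The inclusion $\mathfrak s_{\mathfrak f}\subset\mathfrak f$ is correspondingly $\mathfrak{sl}_{2m-1}\subset\mathfrak{sl}_{2m}$ or $\mathfrak{so}_{n-p}\subset\mathfrak{so}_n$, or a real form.

*Proof.* In (S3), dimensions give $\mathfrak r=0$. If $\mathfrak h$ is a real form of a complex $\mathfrak g$, then $\mathfrak s$ is abelian.

Suppose $\mathfrak g$ is absolutely simple, $\mathfrak f$ is complex and $\mathfrak s_{\mathfrak f}\ne0$. Table 2 and (3) force $\mathfrak f=\mathfrak{sp}(a,\mathbb C)$ and $\dim\mathfrak s_{\mathfrak f}\le3a$. So $\mathfrak f$ is neither full nor large.

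All other cases follow from (3), (∗) and (G). ∎

**Proposition 5.** Let $(\mathfrak g,\mathfrak h)$ be spherical and algebraic, with $\mathfrak g$ simple. Then it has an envelope, or it is
$$(\mathfrak{sp}(n+1,\mathbb K),\mathfrak{sp}(n,\mathbb K)+\mathfrak t),\qquad n\ge1,\quad\mathfrak t\subsetneq\mathfrak{sp}(1,\mathbb K).\tag{6}$$

*Proof.* Suppose $\mathfrak g$ is complex. If $\mathfrak h'$ is a complex subalgebra, apply (C1) to $\mathfrak h+i\mathfrak h$. Otherwise apply (C2) to the complexified pair. This shows that $\mathfrak h$ is a real form of $\mathfrak g$ or is as in (6). If $\mathfrak g$ is split symplectic, apply (C1) to the complexified pair.

In the remaining cases we may assume $\mathfrak h\neq\mathfrak g$. Choose a maximal reductive $\mathfrak h_1\supset\mathfrak h$. It is a simple block by (C3), and it has no full ideal. Let $\mathfrak s$ refer to $\mathfrak h_1$. By (2) and Lemma 1,
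$$(\mathfrak h_1)_{\rm n}=\mathfrak h_{\rm n}+\mathfrak s_{\rm n}.$$

Suppose first that $\mathfrak h_{\rm n}$ projects onto every simple ideal of $(\mathfrak h_1)_{\rm n}$. If $\mathfrak h_{\rm n}\ne(\mathfrak h_1)_{\rm n}$, its projection to some $\mathfrak f_1\oplus\mathfrak f_2$ is the graph of an isomorphism $\phi$. Applying $(x,y)\mapsto\phi x-y$ gives $\mathfrak f_2=\phi\mathfrak s_{\mathfrak f_1}+\mathfrak s_{\mathfrak f_2}$. Both ideals are then large, contrary to Lemma 4. So $\mathfrak h_1$ is an envelope.

Otherwise $\mathfrak h_{\rm n}$ has a proper projection to some $\mathfrak f$, which must be large. By Table 3, this projection has a unique simple ideal $\mathfrak b$ of rank $\ge2$, and $\mathfrak b$ is non-compact. The other simple ideals in (4) have rank one, so $\mathfrak b$ is an ideal of $\mathfrak h$.

Let $\hat{\mathfrak h}$ be the normaliser of $\mathfrak b$ in $\mathfrak h_1$. By Table 3, either $\hat{\mathfrak h}$ is an envelope of kind (S2), or its complexification is one of the following four.

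- **$\mathfrak{sp}_{2m}+\mathfrak{sl}_2\subset\mathfrak{so}_{4m+1}$, $m\ge2$.** Since $\mathfrak b$ is non-compact, $\mathfrak g$ has real rank at least 4. So there is an open orbit on complex isotropic flags $W_1\subset\dots\subset W_4$, a variety of dimension $16m-16$. For $m=2,3$ we have $\dim\hat{\mathfrak h}=13,24$, which is too small. For $m\ge4$, a generic flag is fixed by $\mathfrak{sp}_{2m-8}$, so orbits have dimension at most $16m-25$. This case is impossible.
- **$\mathfrak{spin}_9\subset\mathfrak{so}_{17}$.** The spin representation of $\mathfrak b$ has signature $(8,8)$, so $\mathfrak g$ is split. Then $\dim X(\mathfrak g)=64>36$, which is impossible.
- **$G_2+\mathfrak{so}_2\subset\mathfrak{so}_9$.** Here $\mathfrak b\subset\mathfrak{so}(3,4)$, so $\mathfrak g$ is $\mathfrak{so}(3,6)$ or split. The split case fails because $16>15$. The other is (S3).
- **$\mathfrak{spin}_7+\mathfrak{so}_3\subset\mathfrak{so}_{11}$.** The spin representation must be real, so $\mathfrak b=\mathfrak{spin}(3,4)\subset\mathfrak{so}(4,4)$. Thus $\mathfrak g$ is $\mathfrak{so}(4,7)$ or split. The split case fails because $25>24$. The other is (S3). ∎

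## 5. Gluing along non-compact ideals

**Proposition 6.** Let $(\mathfrak g,\mathfrak h)$ be a simple block and $\mathfrak f$ a non-compact simple ideal of $\mathfrak h$. Then $(\mathfrak g\oplus\mathfrak f,\mathfrak h)$ is spherical if and only if it occurs in Table 1.

Together with (C5), this shows that all composite blocks are spherical.

*Proof.* The condition is that $\mathfrak r_{\mathfrak f}$ have an open orbit on $X(\mathfrak f)$.

We use a *three-summand test*. Suppose $\mathfrak f$ is classical with natural module $W$, and is not $\mathfrak{sp}(W)$ over $\mathbb K$. If $\mathfrak r_{\mathfrak f}$ preserves a decomposition of $W$ into three non-zero summands, orthogonal if there is a form, then it has no open orbit.

To see this, let $N_1,N_2,N_3$ be the norms of the components of an isotropic vector. For $\mathfrak{sl}(W)$, take a vector $v$ and a covector $\xi$ with $\xi(v)=0$, and put $N_i=\xi(v_i)$. In both cases $[\,|N_1|^2:|N_2|^2:|N_3|^2\,]$ is a non-constant rational invariant on $X(\mathfrak f)$.

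**Non-symmetric blocks.** In (S3), $\mathfrak r=0$.

For the seven families in (S2) with $\mathfrak g$ quasi-split, $\dim\mathfrak r$ equals $1,0,5,2,5,2,2$ respectively, while $\dim X(\mathfrak f)$ is at least $3,3,6,6,9,9,3$. Both lists double for complex pairs. For $\mathfrak{so}^*(10)$ we have $\dim\mathfrak r=4<\dim X(\mathfrak f)$.

There remain the pairs (1) with $p+q\ge3$. Here $\mathfrak g$ acts on $W\oplus\mathbb K$, where $W=\mathbb D^{p,q}$ and $(\mathbb K,\mathbb D)$ is $(\mathbb C,\mathbb H)$ or $(\mathbb R,\mathbb C)$. A generic isotropic flag $W_1\subset W_2$ determines two $\mathbb K$-lines in $W$. One is the projection of $W_1$, which is anisotropic, and the other is $W_2\cap W$. Their $\mathbb D$-span is a non-degenerate plane. So the three-summand test applies.

**Symmetric blocks.** If $\mathfrak h_{\rm n}$ is simple, use (C5). Otherwise we are in case (G) or (W). In case (G), let $\mathfrak f$ act on $V_1$.

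*Case (G) with $\mathfrak g=\mathfrak{sp}(a+n,\mathbb K)$ and $\mathfrak f=\mathfrak{sp}(a,\mathbb K)$.* The algebra $\mathfrak r_{\mathfrak f}$ lies in a Borel subalgebra of $\mathfrak{sp}(1,\mathbb K)+\mathfrak{sp}(a-1,\mathbb K)$. We need $a^2-a+2\ge a^2$, so $a\le2$. For $a=1$ the ideal is full. For $a=2$, $\mathfrak r_{\mathfrak f}$ is the whole Borel subalgebra, which has an open orbit by row 3. This gives row 17.

*Case (G) with $\mathfrak{so}(V_1)=\mathfrak{so}(2,2)$ or $\mathfrak{so}(4,\mathbb C)$.* The projection of $\mathfrak s$ is $\mathfrak{so}(V_1^0)$, which vanishes for $r\ge3$. For $r\le2$ it projects non-trivially to both ideals, so $\mathfrak r_{\mathfrak f}$ has an open orbit on $\mathbb P^1(\mathbb K)$. Now $r\le2$ means that $\dim V_2\le2$ or that $V_2$ is real and definite. The cases $\dim V_2\le2$ lie in rows 14, 15 and 17. The others form row 18.

*The remaining cases (G).* The space $V_2$ also carries a non-compact simple ideal, so $r\ge2$. The three-summand test forces $\dim V_1=2$. Then $\mathfrak r_{\mathfrak f}$ is the diagonal subalgebra of $\mathfrak{sl}(2,\mathbb D)$ or a maximal compact subalgebra of $\mathfrak f$. Each has an open orbit. This gives rows 14, 15, 16 and 19.

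*Case (W) with $\mathfrak f=\mathfrak t$.* Lemma 3 gives rows 20 and 21.

*Case (W) with $\mathfrak f=\mathfrak w$.* Here $\mathfrak t$ is non-compact. For types $G_2$ and $F_4$ we have $\mathfrak r=0$. The other real cases are as follows, and the complex cases double the split ones.

| $\mathfrak g$ | $E_{6(6)},E_{6(2)}$ | $E_{6(-14)}$ | $E_{7(7)}$ | $E_{7(-5)}$ | $E_{7(-25)}$ | $E_{8(8)}$ | $E_{8(-24)}$ |
|---|---|---|---|---|---|---|---|
|$\dim\mathfrak r$|2|8|6|9|18|16|28|
|$\dim X(\mathfrak f)$|15|9|30|27|18|63|51|

Only $E_{7(-25)}$ survives, with $\mathfrak f=\mathfrak{so}(2,10)$. An open orbit would have zero stabiliser.

The associated subalgebra of this pair is $E_{6(-14)}+\mathfrak{so}(2)$, so $\mathfrak r$ contains a compact $\mathfrak{su}(4)$. We may assume that it lies in $\mathfrak{so}(10)$. It acts on $\mathbb R^{10}$ through $\mathbb R^6$ or $\mathbb C^4$, so any two vectors have a non-zero common stabiliser. Hence every isotropic plane in $\mathbb R^{2,10}$ is fixed pointwise by a non-zero subalgebra of $\mathfrak r$. There is no open orbit. ∎

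**Proof of Theorem A(2).** Replacing $\mathfrak h$ by its algebraic hull does not change $\mathfrak h'$, so assume $\mathfrak h$ is algebraic. Write $\mathfrak g=\bigoplus\mathfrak g_i$ with $\mathfrak g_i$ simple. By Proposition 5, we can let $\mathfrak h_i$ be an envelope of the $i$-th projection of $\mathfrak h$, or that projection itself in case (6).

Enlarge $\mathfrak h$ to $\mathfrak h_{\rm n}\oplus\bigoplus_i(\mathfrak h_i)_{\rm el}$. We show that this pair is a sum of blocks.

Call a simple ideal of $\mathfrak h_{\rm n}$ *shared* if it meets at least two of the $\mathfrak g_i$. Passing to a direct summand, we may assume that the $\mathfrak g_i$ are connected through shared ideals.

Choose open $H_i$-orbits $O_i\subset X(\mathfrak g_i)$. Then $H$ has an open orbit on $\prod O_i$, and on any product of equivariant quotients of the $O_i$. If $\mathfrak f$ meets $\mathfrak g_i$, then $O_i$ maps onto a homogeneous space of $\mathfrak f$ with stabiliser $\mathfrak r_{i,\mathfrak f}$. If $\mathfrak f$ is full at $i$, then $O_i$ maps onto $X(\mathfrak f)$.

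In particular, if $\mathfrak f$ meets $\mathfrak g_i$ and $\mathfrak g_j$ with $i\ne j$, then $\mathfrak f=\mathfrak r_{i,\mathfrak f}+\mathfrak r_{j,\mathfrak f}$. Lemma 1, applied to the projections of $\mathfrak s_i$ and $\mathfrak s_j$, gives
$$\mathfrak f=\mathfrak s_{i,\mathfrak f}+\mathfrak s_{j,\mathfrak f}.\tag{7}$$

*Step 1: case (6) does not occur.* Suppose it occurs at $i$. Since there are no tails, $\mathfrak f=\mathfrak{sp}(n,\mathbb K)$ is shared with some $\mathfrak g_j$. It has no proper factorisation, so by (7) it is full at $i$ or at $j$. In either case $(\mathfrak g_i\oplus\mathfrak f,\mathfrak h_i)$ is spherical.

Counting dimensions gives $\dim\mathfrak t\ge(n+1)\dim\mathbb K$. But a proper reductive subalgebra of $\mathfrak{sl}(2,\mathbb K)$ has dimension at most $\frac32\dim\mathbb K$.

Thus every $(\mathfrak g_i,\mathfrak h_i)$ is a simple block. We may assume that there are at least two factors.

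*Step 2: a shared ideal is full at all but at most one of the factors it meets.* Otherwise (7) is proper for some $i,j$. Lemma 4 and Table 3 leave two possibilities. We treat real forms, since for complex $\mathfrak f$ the dimensions are twice those of the split case.

In the first, the pairs are forms of $(\mathfrak{sl}_5,\mathfrak{gl}_4)$ and $(\mathfrak{so}_7,\mathfrak{so}_6)$. The non-compact forms of $\mathfrak f$ occurring in both are $\mathfrak{sl}(4,\mathbb R)$ and $\mathfrak{su}(2,2)$. Hence $\dim X(\mathfrak g_i\oplus\mathfrak g_j)\ge10+8$, while the projection of $\mathfrak h$ has dimension 16.

In the second, the pairs are forms of $(\mathfrak{so}_9,\mathfrak{so}_8)$ and $(\mathfrak{so}_{8+p},\mathfrak{so}_8+\mathfrak{so}_p)$ with $p\le3$. The ideal $\mathfrak f=\mathfrak{so}(a,8-a)$ enters the latter through a half-spin representation. That representation must be self-conjugate, so $\mathfrak f$ is $\mathfrak{so}(4,4)$ or $\mathfrak{so}(2,6)$.

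- For $\mathfrak{so}(4,4)$, the flag manifold has dimension at least $16+16$, and the subalgebra has dimension at most 31.
- For $\mathfrak{so}(2,6)$, the representation is quaternionic, so $\mathfrak g_j=\mathfrak{so}^*(10)$. The flag manifold has dimension at least $12+18$, and the subalgebra has dimension 29.

All these cases are impossible. Consequently, whenever a shared $\mathfrak f$ meets $\mathfrak g_i$, the pair $(\mathfrak g_i\oplus\mathfrak f,\mathfrak h_i)$ is spherical and occurs in Table 1.

*Step 3: a factor meeting two shared ideals is $(\mathfrak{sp}(2,\mathbb K),\mathfrak{sp}(1,\mathbb K)^2)$.* We call such a factor a *bridge*. By Table 1, $(\mathfrak h_i)_{\rm n}$ is the sum of the two ideals.

If neither is full at $i$, both are full elsewhere. Then $(\mathfrak g_i\oplus(\mathfrak h_i)_{\rm n},\mathfrak h_i)$ is spherical. By (C5), the pair is $(\mathfrak{so}(5,\mathbb C),\mathfrak{so}(4,\mathbb C))$ or $(\mathfrak{so}(2,3),\mathfrak{so}(2,2))$. In these pairs both ideals are full, a contradiction.

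So one ideal is full, and $\mathfrak h_i=\mathfrak{sp}(1,\mathbb K)+\mathfrak{sp}(n,\mathbb K)$ with $n\le2$. Suppose $n=2$. Then $\mathfrak{sp}(2,\mathbb K)$ is full at another factor. The manifold $X(\mathfrak g_i)\times X(\mathfrak{sp}(2,\mathbb K))$ already has $\mathbb K$-dimension $9+4=\dim_{\mathbb K}\mathfrak h_i$. A third factor meeting $\mathfrak{sp}(1,\mathbb K)$ contributes a homogeneous space of positive dimension, which is impossible. Hence $n=1$.

Since there are no tails, a factor that is not a bridge and at which a shared $\mathfrak f$ is full is $\mathfrak f$ itself.

*Step 4: suppose there are no bridges.* Then there is exactly one shared ideal $\mathfrak f$, and all factors but at most one equal $\mathfrak f$. With two factors we have a composite block.

With more, two factors equal $\mathfrak f$. The generic stabiliser $\mathfrak l$ on $X(\mathfrak f)^2$ is reductive with $\mathfrak l_{\rm n}=0$. For any further factor we have $\mathfrak f=\mathfrak l+\mathfrak r_{i,\mathfrak f}$, so $\mathfrak f$ is full there by Lemma 1. Four factors would make $\mathfrak f$ a sum of two conjugates of $\mathfrak l$, contrary to Lemma 1. Three factors give row 2, by (C5).

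*Step 5: suppose there are $e\ge1$ bridges.* All shared ideals are then $\mathfrak{sl}(2,\mathbb K)$ for one $\mathbb K$. They are the $v$ vertices of a connected graph whose edges are the bridges.

We count dimensions in units of $\dim\mathbb K$, for the action of the sum of the shared ideals. A bridge contributes a homogeneous space of dimension 4. Any other factor contributes $d_i=1$ if it is full, and $d_i\ge\frac32$ otherwise. Therefore
$$4e+\sum d_i\le3v\le3e+3.$$
In particular $e<v$, so the graph is a tree. Each leaf is shared, so it meets a factor that is not a bridge. Hence $e=1$, there are exactly two other factors, and both equal $\mathfrak{sl}(2,\mathbb K)$. This is row 3 with $\mathfrak f=\mathfrak{so}(2,2)$ or $\mathfrak{so}(4,\mathbb C)$. ∎

## 6. Compact and central ideals

For a block $(\mathfrak g,\mathfrak h)$, let $\mathfrak c$ be the projection of $\mathfrak r$ to $\mathfrak h_{\rm el}$. It is also the projection of $\mathfrak s_{\rm el}$, so it is reductive. For a compact simple ideal $\mathfrak k$, let $\mathfrak c_{\mathfrak k}$ be the projection of $\mathfrak c'$ to $\mathfrak k$.

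**Lemma 7.** The following hold for every block.

1. $\mathfrak c$ projects to zero in an essential centre, and onto an inessential centre.
2. If $\mathfrak k$ has type $O(n,p)$ or $U(n)$, then $\mathfrak c_{\mathfrak k}$ is the standard $\mathfrak{so}(n-p)$ or $\mathfrak{su}(n-1)$, and $\mathfrak c_{\mathfrak k}\subset\mathfrak c'$. For any other $\mathfrak k$ of rank $\ge2$, the subalgebra $\mathfrak c_{\mathfrak k}$ is proper and is not a term.
3. The projection of $\mathfrak c'$ to the sum of the compact rank-one ideals is onto if the block has a free ideal. It is a diagonal $\mathfrak{su}(2)$ if the block has a linked pair, and it is zero otherwise.

*Proof.* **Simple blocks.** Part 1 is Lemma 2 for (S1). For (S2) it follows from (C4) and (C1), since a spherical pair with quasi-split $\mathfrak g$ has spherical complexification. In (S3), $\mathfrak r=0$.

Parts 2 and 3 need checking only for (S1). For a Riemannian pair, $\mathfrak c$ is abelian if $\mathfrak g$ is complex. Otherwise $\mathfrak c_{\mathbb C}=\mathfrak m$, and we use Table 2 and (∗). In a non-Riemannian pair (W) the only possible compact ideal is $\mathfrak t$, and we use Lemma 3.

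In case (G), compact ideals arise in three ways.

- The space $V_2$ is definite, say negative, of dimension $n$. Then $\mathfrak s$ acts on it, up to the trace condition, as $\mathfrak u(1;\mathbb D)^r+\mathfrak u(n-r;\mathbb D)$, with $r=\min(p_1,n)\ge1$. Comparison with Table 3 gives the stated types. In rank one, the derived algebra has non-zero projection only for $\mathfrak{sp}(1)$ with $n=1$ and for $\mathfrak{so}(3)\subset\mathfrak{so}(4)$.
- The space $V_2$ is a line and $\mathfrak g=\mathfrak{sl}(n+1,\mathbb H)$. Then $\mathfrak s$ projects onto $\mathfrak{sp}(1)$. The case $n=1$ is the linked pair in $\mathfrak{so}(1,5)$.
- The ideal lies in $\mathfrak{so}^*(4)$, where the projection of $\mathfrak s$ is abelian.

**Composite blocks.** The algebra $\mathfrak r$ is a generic stabiliser on $X(\mathfrak f)$ inside the algebra $\mathfrak r$ of $(\mathfrak g_0,\mathfrak h_0)$. So $\mathfrak c$ can only shrink, and elements with zero $\mathfrak f$-component survive. This proves parts 2 and 3, except for the free ideals in rows 4 and 6. It also proves part 1 for row 8. The remaining checks are as follows.

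*Rows 9, 14, 15.* Suppose $V_2^0\ne0$. Take scalars on $V_2^0$, extend them by zero, and correct by scalars on $V$ to be traceless. These elements survive and project onto the centre. If $V_2^0=0$, then also $V_1^0=0$, and the central projection is already zero.

*Row 4.* For $\mathbb D=\mathbb K$, dimensions give $\mathfrak r=0$. So in the $\mathfrak{gl}$ version over $\mathbb R$, the subalgebra and a Borel subalgebra span the ambient algebra and intersect in the scalars. Tensor these matrix spaces with $\mathbb H$. This shows that $\mathfrak r=\operatorname{Im}\mathbb H\cdot\mathrm{id}$ for $\mathbb D=\mathbb H$, as required.

*Rows 5–7.* Write the natural module of $\mathfrak g_0$ as $W^+=W\perp\mathbb De$. If $W^+$ is isotropic, write $W=W^-\perp\mathbb D\tilde e$, where $e$ and $\tilde e$ have opposite norms. By (G), $\mathfrak u(W)$ has an open orbit on $X(\mathfrak u(W^+))$ whose stabiliser is a minimal parabolic of $\mathfrak u(W^-)$.

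Therefore $(\mathfrak u(W^+)\oplus\mathfrak u(W),\mathfrak u(W))$ is spherical if and only if $(\mathfrak u(W)\oplus\mathfrak u(W^-),\mathfrak u(W^-))$ is, and the generic stabilisers agree. Repeat until the larger space is anisotropic. This shows that $\mathfrak u(W)$ alone is spherical, which settles rows 6 and 7 by (2).

In row 5 the final stabiliser is $\mathfrak u(q-p)$ for $p\le q$, and $\mathfrak u(p-q-1)$ for $p>q$. It has non-zero trace exactly when $p\notin\{q,q+1\}$.

*Row 11.* A generic isotropic real plane and isotropic complex line span at most three complex dimensions of $\mathbb C^{1,n}$. Their orthogonal complement is definite and non-zero. Its unitary algebra lies in $\mathfrak r$ and projects onto the centre.

*Row 13.* The symmetric pair has $\mathfrak r=\mathfrak{spin}(7)+\mathbb R$. If the stabiliser on $X(\mathfrak f)=S^8$ projected onto the centre, then $\mathfrak{spin}(7)$ would have an open orbit on $S^8$. This is impossible, because $\mathfrak{so}(9)$ has no proper factorisation. ∎

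**Proof of Theorem A(3).** Put $\mathfrak e=\hat{\mathfrak h}_{\rm el}$ and $\mathfrak v=(\mathfrak h_{\rm el})'$. Let $\mathfrak c$ now be the sum of the algebras $\mathfrak c$ of the blocks. By (2), the pair is spherical if and only if $\mathfrak e=\mathfrak h_{\rm el}+\mathfrak c$ for some conjugate of $\mathfrak c$.

Apply Lemma 1 to the algebraic hull of $\mathfrak h_{\rm el}$, and use Lemma 7(1). The condition becomes (Z) together with
$$\mathfrak e'=\mathfrak v+\mathfrak c'.\tag{8}$$
It remains to show that (8) is equivalent to (K1), (K2) and (F).

*Rank one.* Project (8) to the sum of the rank-one ideals. By Lemma 7(3), the corresponding simply connected homogeneous space is a product of copies of $\mathrm{SU}(2)$, one for each edge of the graph in (F).

All automorphisms of $\mathrm{SU}(2)$ are inner. So in suitable coordinates the action on the edge $ab$ is
$$x_{ab}\mapsto g_ax_{ab}g_b^{-1},\qquad g_*=1.$$
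On a forest this action is transitive. Indeed, root each component, using $*$ where it occurs, and choose the $g_a$ successively. On a cycle, the trace of the ordered product of the $x_{ab}^{\pm1}$ is a non-constant invariant. Hence this projection of (8) is equivalent to (F).

*(8) implies (K1).* Project (8) to one ideal $\mathfrak k$ of rank $\ge2$. Then apply Lemma 7(2) and Table 3.

*(8) implies (K2).* Suppose a simple ideal $\mathfrak u$ of rank $\ge2$ meets $\mathfrak k_1$ and $\mathfrak k_2$. The action of $\mathfrak v$ on $K_1/C_{\mathfrak k_1}\times K_2/C_{\mathfrak k_2}$ is transitive. So $\mathfrak v$ is the sum of the two stabilisers. Projecting to $\mathfrak u$ gives $\mathfrak u=\mathfrak u_1+\mathfrak u_2$.

Here $\mathfrak u_j$ is $\mathfrak c_{\mathfrak k_j}$ if $\mathfrak u$ maps onto $\mathfrak k_j$. Otherwise it is given by the last column of Table 3. In all cases it is proper, so it must be a term. The only such terms are:

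- $\mathfrak{so}(n-p)\subset\mathfrak{so}(n)$, from type $O(n,p)$;
- $\mathfrak{su}(2m-1)\subset\mathfrak{su}(2m)$, from type $U(2m)$ or $O(4m,1)$;
- $G_2\subset\mathfrak{spin}(7)$, from type $O(8,1)$.

By Table 3, two of these form a factorisation exactly in the three cases of (K2). In those cases $\mathfrak u$ itself is transitive on the product of the two spaces.

Suppose $\mathfrak u$ meets three ideals. The pairwise conditions force $\mathfrak u=\mathfrak{so}(8)$, with two of the ideals of type $O(8,1)$. The stabiliser on $S^7\times S^7$ is $G_2$, which fixes a vector in each 8-dimensional representation. It is therefore not transitive on the third space, a Stiefel manifold. This proves (K2).

*The converse.* Assume (K1), (K2) and (F). By (K1), the ideals $\mathfrak k$ of rank $\ge2$ are partitioned according to the ideal $\mathfrak u$ of rank $\ge2$ that meets them. For each class, Table 3 and the preceding discussion give
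$$\bigoplus\mathfrak k=\mathfrak u+\bigoplus(\mathfrak c'\cap\mathfrak k),$$
since $\mathfrak c_{\mathfrak k}\subset\mathfrak c'$ for types $O$ and $U$. Thus $\mathfrak v+\mathfrak c'$ contains every ideal of $\mathfrak e'$ of rank $\ge2$. By (F) it also maps onto the quotient by these ideals. This proves (8). ∎

## 7. Consequences

### Finite-multiplicity pairs

A pair has *property (PP)* if $(\mathfrak g\oplus\mathfrak h_{\rm n},\mathfrak h)$ is spherical. For algebraic groups this is equivalent to $\dim\operatorname{Hom}_H(\pi|_H,\tau)<\infty$ for all smooth admissible representations $\pi$ of $G$ and $\tau$ of $H$ [KO].

**Corollary B.** A pair $(\mathfrak g,\mathfrak h)$ has (PP) if and only if there is a subalgebra $\hat{\mathfrak h}$ with $\hat{\mathfrak h}_{\rm n}\subset\mathfrak h\subset\hat{\mathfrak h}$ such that:

1. $(\mathfrak g,\hat{\mathfrak h})$ is a direct sum of irreducible Riemannian symmetric pairs, pairs $(\mathfrak{so}(1,n+1),\mathfrak{so}(1,1)+\mathfrak{so}(n))$ with $n\ge1$, and pairs $(\mathfrak g_0,\mathfrak h_0)$ from rows 1–13;
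2. (Z), (K1), (K2) and (F) hold, where for rows 1–13 the essential centres are those of Table 1.

*Proof.* In $(\mathfrak g\oplus\mathfrak h_{\rm n},\mathfrak h)$ every non-compact simple ideal of $\mathfrak h$ is shared, so there are no tails. The blocks in which every non-compact simple ideal is shared are rows 1–13 and the blocks having no such ideal. The latter are the first two families in part 1. Now apply Theorem A. ∎

### Corrections to the earlier lists

We refer to the arXiv versions of [I] and [II] dated October 2017 and September 2018.

**Missing pairs.** The following strictly indecomposable spherical pairs, from rows 14 and 18, are absent from [II, Theorem 4.1]:
$$(\mathfrak{sl}(n+2,\mathbb H)\oplus\mathfrak{sl}(2,\mathbb H),\ \mathfrak{sl}(n,\mathbb H)+\mathfrak{sl}(2,\mathbb H)+\mathbb R),\qquad n\ge2,$$
$$(\mathfrak{so}(2,n+2)\oplus\mathfrak{sl}(2,\mathbb R),\ \mathfrak{so}(2,2)+\mathfrak{so}(n)),\qquad n\ge3.$$
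In the first family, $\mathbb R$ may be dropped for $n\ge3$. In the second, one may attach a tail, and one may replace $\mathfrak{so}(7)$ by $G_2$ or $\mathfrak{so}(8)$ by $\mathfrak{spin}(7)$.

The pairs $(\mathfrak{so}^*(2p+2q),\mathfrak{su}(p,q))$ with $p,q$ odd and $p+q\ge6$ are spherical, but absent from [I, Theorem 1.1]. Indeed, the subalgebra associated with $\mathfrak u(p,q)$ is $\mathfrak{so}^*(2p)+\mathfrak{so}^*(2q)$. Its restricted root system is non-reduced, so Lemma 2 applies.

**Entries that are not spherical.** Remove the tails and compare $\dim\mathfrak h$ with $\dim X(\mathfrak g)$.

- Entry (SS24) of [II], with $\mathfrak h=\mathfrak{sp}(1,\mathbb R)+\mathfrak{sp}(1,\mathbb C)+\mathfrak{sp}(n,\mathbb C)$, gives $9<10$.
- Entry (SS23), with two complex factors glued along $\mathfrak{sp}(1,\mathbb R)$, gives $3<4$.
- The entries of [II, Theorem 5.2] that mix $\mathbb R$ and $\mathbb C$ give at best $3<4$ or $6<7$.

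**Compact gluings.** Contrary to [II, Corollary 6.4], the gluings in (K2) extend to larger indecomposable pairs. An example is
$$(\mathfrak{so}(1,8)\oplus\mathfrak{so}(3,8)\oplus\mathfrak{so}(1,4),\ \mathfrak{so}(8)+\mathfrak{su}(2)+\mathfrak{su}(2)).$$
Here $\mathfrak{so}(8)$ is glued by triality, and $\mathfrak{so}(3)$ is glued to one ideal of $\mathfrak{so}(4)$.
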